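\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathsf{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\DEM}{\mathsf{DEM}}
\newcommand{\DES}{\mathsf{DES}}

\title{Cancelling Exponentials in Cartesian Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We give a short proof of Lemay's theorem that, in any Cartesian differential category, differential exponential maps and differential exponential rigs form isomorphic categories. The proof rests on a cancellation property: since the derivative of an exponential map at zero is the identity, two multilinear maps which agree on exponentials are equal. On exponentials, multiplication is addition of exponents. This gives the associativity of the induced multiplication, its uniqueness, and its preservation by morphisms. Everything is derived from the axioms of a differential combinator.
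\end{abstract}

\tableofcontents

\section{Introduction}

The Cartesian differential categories of Blute, Cockett, and Seely \cite{bcs} are categories in which maps can be added and differentiated. Their objects need not carry a multiplication. Lemay \cite{lemay} observed that exponential functions can nevertheless be defined in this setting. A \textbf{differential exponential map} is an endomorphism $e$ such that:
\begin{align*}
\D[e](0,a) = a && e(x+y) = \D[e](x,e(y))
\end{align*}
When a commutative bilinear multiplication is available, one can instead ask for the familiar laws $e^0=1$, $e^{x+y}=e^xe^y$, and $(e^x)'=e^x$, which define a \textbf{differential exponential rig}. The main theorem of \cite{lemay}, Theorem 4.9 there, says that the two notions give isomorphic categories, with the multiplication recovered as the second derivative of $e$ at zero. Cockett, Cruttwell, and Lemay apply this construction to make a differential curve object into a rig \cite[Corollary 5.26]{ccl}.

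The only proof of the theorem known to us is the original one, and most of its work lies in two calculations. For associativity \cite[Proposition 4.5]{lemay}, both bracketings of a triple product are rewritten, in over thirty steps, as one third derivative of $e$. For uniqueness of the multiplication \cite[Theorem 4.9]{lemay}, the full second derivative of $e$ is computed in an arbitrary differential exponential rig. Morphisms are handled by a third argument, and bilinearity is obtained from the theory of higher derivatives.

We replace both calculations, and the argument for morphisms, by one observation. If $s$ is linear, then the derivative of $s(e(x))$ at $x=0$ is $s$ itself. Hence \emph{an identity between multilinear expressions need only be checked on exponentials}. Associativity then amounts to:
\[ (e^xe^y)e^z = e^{x+y+z} = e^x(e^ye^z) \]
In the same way, a linear map $f$ which commutes with exponentials is multiplicative because:
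\[ f(e^xe^y) = e^{f(x)+f(y)} = f(e^x)f(e^y) \]
Uniqueness of the multiplication is the case where $f$ is the identity.

The definitions, the theorem, and the formula for the multiplication are Lemay's. We also keep the easy steps of his proof: the passage from rigs to maps, commutativity, the unit law, and the derivation of the three exponential laws. The closest precedent for our argument is \cite[Proposition 6.8]{lemay}, which treats the special case of a differential storage category. There $e$ is a retraction ${!A} \to A$ of the codereliction, and the associativity of $A$ is deduced from that of the monoid ${!A}$. One could try to reach the general case from there through the embedding theorem of Garner and Lemay \cite[Theorem 8.7]{gl}, but cancellation requires no embedding, tensor product, or modality. Extracting multilinear information by differentiating exponentials at zero is also a classical device, used for instance to show that exponential vectors span a dense subspace of symmetric Fock space \cite{parthasarathy}. Our contribution is to note that it works in every Cartesian differential category and that it disposes of the difficult parts of the theorem.

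\textbf{Outline and Main Results:} Section \ref{CDCsec} recalls the axioms and the rules for partial derivatives. Section \ref{DEMsec} proves the cancellation property (Lemma \ref{cancel}). Section \ref{DESsec} applies it twice, to objects (Proposition \ref{maptorig}) and to maps (Proposition \ref{morphisms}), which yields the isomorphism of categories (Theorem \ref{isothm}). Section \ref{consec} contains closing remarks. No result of \cite{lemay} is assumed.

\textbf{Conventions:} As in \cite{lemay}, $fg$ means $f$ followed by $g$. We also write $f(x)$ for the composite $xf$, and $(x,y)$ for the pairing $\langle x,y\rangle$. Results of \cite{lemay} are numbered as in its arXiv version.

\section{Background: Cartesian Differential Categories}\label{CDCsec}

The material in this section is standard. The notation is a fragment of the term logic of \cite{bcs}, and more on linearity in one argument can be found in \cite{cl}.

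A \textbf{Cartesian left additive category} is a category with finite products whose hom-sets are commutative monoids, such that sums and zeros are preserved by precomposition with any map and by postcomposition with projections. In particular, sums and zeros of pairs are computed componentwise. We write $\top$ for the terminal object.

An \textbf{expression} in variables $x_1, \hdots, x_n$ of types $A_1, \hdots, A_n$ is built from these variables using $0$, sums, pairs, and application of maps. It denotes a map out of $A_1 \times \hdots \times A_n$, with the variables read as the projections, and an equation between expressions is an equality of such maps. Substitution is precomposition, so it preserves equations. A point $u\colon \top \to A$ is identified with the constant expression $u(0)$.

\begin{definition} A \textbf{Cartesian differential category} \cite[Definition 2.1.1]{bcs} is a Cartesian left additive category in which each map $f\colon A \to B$ is assigned a map $\D[f]\colon A \times A \to B$, subject to:
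\begin{enumerate}[{\bf [CD.1]}]
\item $\D[f+g] = \D[f]+\D[g]$ and $\D[0]=0$;
\item $\D[f](x,a+b) = \D[f](x,a)+\D[f](x,b)$ and $\D[f](x,0)=0$;
\item $\D[1](x,a)=a$ and $\D[\pi_i](x,a)=\pi_i(a)$;
\item $\D[\langle f,g\rangle] = \langle \D[f],\D[g]\rangle$;
\item $\D[fg](x,a) = \D[g](f(x),\D[f](x,a))$;
\item $\D^2[f]((x,a),(0,b)) = \D[f](x,b)$;
\item $\D^2[f]((x,a),(b,0)) = \D^2[f]((x,b),(a,0))$.
\end{enumerate}
\end{definition}

In the equivalent list used in \cite{lemay}, \textbf{[CD.6]} is stated for $a=0$ and \textbf{[CD.7]} has an arbitrary last entry. Our \textbf{[CD.6]} follows from that list, since:
\begin{align*}
\D^2[f]((x,a),(0,b)) &= \D^2[f]((x,0),(a,0)) + \D^2[f]((x,0),(0,b)) \\
&= \D^2[f]((x,a),(0,0)) + \D[f](x,b) = \D[f](x,b)
\end{align*}

From now on we work in a fixed Cartesian differential category $\X$. The \textbf{partial derivative} of an expression $t$ with respect to $x=x_i$, in the direction of a new variable $a$, is
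\[ \partial_x^a t := \D[t]\big((x_1,\hdots,x_n),(0,\hdots,a,\hdots,0)\big) \]
with $a$ in position $i$. By \textbf{[CD.1]} to \textbf{[CD.5]}, the operation $\partial_x^a$ preserves sums and pairs, sends $x$ to $a$, sends expressions not containing $x$ to $0$, and satisfies the chain rule:
\begin{equation}\label{chain}
\partial_x^a f(t) = \D[f](t,\partial_x^a t)
\end{equation}

\begin{definition} An expression $t(x)$, which may contain other variables, is \textbf{linear in $x$} if $\partial_x^a t(x) = t(a)$. It is \textbf{multilinear} if it is linear in each of its variables. A map $f$ is \textbf{linear} if $f(x)$ is linear in $x$, that is, $\D[f](x,a)=f(a)$. A map $g\colon C \times A \to B$ is \textbf{linear in its second argument} if $g(z,x)$ is linear in $x$, that is, $\D[g]((z,x),(0,a)) = g(z,a)$.
\end{definition}

Linear maps preserve sums and zeros by \textbf{[CD.2]}. If $f$ is linear, $g$ is linear in its second argument, and $r$ is an expression not containing $x$, then (\ref{chain}) becomes:
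\begin{equation}\label{linchain}
\partial_x^a f(t) = f(\partial_x^a t) \qquad\qquad \partial_x^a g(r,t) = g(r,\partial_x^a t)
\end{equation}
In particular, if $t$ is linear in $x$ then so are $f(t)$ and $g(r,t)$.

\section{Differential Exponential Maps}\label{DEMsec}

In this section we show that a differential exponential map can be cancelled from any multilinear identity.

\begin{definition} A \textbf{differential exponential map} \cite[Definition 3.1]{lemay} is a map $e\colon A \to A$ satisfying:
\begin{align}
\D[e](0,a) &= a \label{dem1}\\
e(x+y) &= \D[e](x,e(y)) \label{dem2}
\end{align}
The category $\DEM[\X]$ has such pairs $(A,e)$ as objects. Its maps $(A,e) \to (B,e')$ are the linear maps $f\colon A \to B$ with $f(e(x)) = e'(f(x))$.
\end{definition}

\begin{lemma}[Cancellation]\label{cancel} Let $e\colon A \to A$ satisfy (\ref{dem1}), and let $s$ and $t$ be multilinear expressions in variables $x_1,\hdots,x_n$ of type $A$. If
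\[ s(e(x_1),\hdots,e(x_n)) = t(e(x_1),\hdots,e(x_n)) \]
then $s=t$.
\end{lemma}
\begin{proof} Apply $\partial_{x_1}^{a_1}, \hdots, \partial_{x_n}^{a_n}$ in turn to both sides. At step $i$ the variable $x_i$ occurs only in argument $i$, in which $s$ and $t$ are linear. So by (\ref{linchain}), with $r$ the tuple of the other arguments, this step replaces $e(x_i)$ by $\D[e](x_i,a_i)$. We arrive at:
\[ s\big(\D[e](x_1,a_1),\hdots,\D[e](x_n,a_n)\big) = t\big(\D[e](x_1,a_1),\hdots,\D[e](x_n,a_n)\big) \]
Setting every $x_i=0$ and using (\ref{dem1}) gives $s(a_1,\hdots,a_n) = t(a_1,\hdots,a_n)$.
\end{proof}

\begin{example} \normalfont Linearity cannot be dropped from Lemma \ref{cancel}. In the category of real smooth functions, $e^x$ is not an epimorphism, since distinct smooth functions can agree on the positive reals.
\end{example}

\section{Differential Exponential Rigs}\label{DESsec}

In this section we prove the theorem. We first recall differential rigs and restate their Leibniz rule as linearity in each argument.

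\begin{definition} A \textbf{differential rig} \cite[Definition 4.1]{lemay} is a commutative monoid $(A,\odot,u)$ in $\X$, with multiplication $\odot\colon A \times A \to A$ and unit $u\colon \top \to A$, such that:
\begin{equation}\label{leibniz}
\D[\odot]((x,y),(a,b)) = x \odot b + y \odot a
\end{equation}
\end{definition}

\begin{lemma}\label{bilin} Let $\odot\colon A \times A \to A$ be commutative with unit $u$. Then (\ref{leibniz}) holds if and only if $\odot$ is linear in its second argument.
\end{lemma}
\begin{proof} Suppose that $\D[\odot]((x,y),(0,b)) = x \odot b$. Applying $\partial_x^a$ to $x \odot y = y \odot x$ gives $\D[\odot]((x,y),(a,0)) = y \odot a$, and the sum of these two equations is (\ref{leibniz}) by \textbf{[CD.2]}. Conversely, (\ref{leibniz}) and \textbf{[CD.2]} give:
\[ y \odot 0 = u \odot 0 + y \odot 0 = \D[\odot]((u,y),(0,0)) = 0 \]
So setting $a=0$ in (\ref{leibniz}) leaves $\D[\odot]((x,y),(0,b)) = x \odot b$.
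\end{proof}

By commutativity, such a multiplication is linear in both arguments. It therefore distributes over sums by \textbf{[CD.2]}, so a differential rig is a commutative rig.

\begin{definition} A \textbf{differential exponential rig} \cite[Definition 4.3]{lemay} is a differential rig $(A,\odot,u)$ together with a map $e\colon A \to A$ satisfying:
\begin{equation}\label{des}
\D[e](x,a) = e(x) \odot a \qquad e(0) = u \qquad e(x+y) = e(x) \odot e(y)
\end{equation}
The category $\DES[\X]$ has such quadruples $(A,\odot,u,e)$ as objects. Its maps $(A,\odot,u,e) \to (B,\odot',u',e')$ are the linear monoid morphisms $f\colon A \to B$ with $f(e(x)) = e'(f(x))$.
\end{definition}

\begin{proposition}\label{rigtomap} If $(A,\odot,u,e)$ is a differential exponential rig, then $e$ is a differential exponential map.
\end{proposition}
\begin{proof} By (\ref{des}), $\D[e](0,a) = u \odot a = a$ and $\D[e](x,e(y)) = e(x) \odot e(y) = e(x+y)$.
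\end{proof}

\begin{proposition}\label{maptorig} If $e\colon A \to A$ is a differential exponential map, then $(A,\odot_e,u_e,e)$ is a differential exponential rig, where:
\begin{align*}
x \odot_e y := \D^2[e]((0,x),(y,0)) && u_e := e(0)
\end{align*}
\end{proposition}
\begin{proof} Write $\odot$ for $\odot_e$. It is commutative by \textbf{[CD.7]}. It is linear in its second argument because:
\begin{align*}
\partial_y^b (x \odot y) &= \D^2\big[\D[e]\big]\Big(\big((0,x),(y,0)\big),\big(0,(b,0)\big)\Big) \tag{\ref{chain}} \\
&= \D\big[\D[e]\big]((0,x),(b,0)) = x \odot b \tag*{\textbf{[CD.6]}}
\end{align*}
Applying $\partial_x^a$ to (\ref{dem2}) gives $\D[e](x+y,a) = \D^2[e]((x,e(y)),(a,0))$, which at $x=0$ reads:
\[ \D[e](y,a) = e(y) \odot a \]
With this formula, (\ref{dem1}) says that $u_e \odot a = a$, and (\ref{dem2}) says that $e(x+y) = e(x) \odot e(y)$. So $u_e$ is a unit, (\ref{des}) holds, and (\ref{leibniz}) holds by Lemma \ref{bilin}.

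Finally, $(x \odot y) \odot z$ and $x \odot (y \odot z)$ are multilinear by (\ref{linchain}) and commutativity, and they agree on exponentials:
\[ (e(x) \odot e(y)) \odot e(z) = e(x+y+z) = e(x) \odot (e(y) \odot e(z)) \]
So $\odot$ is associative by Lemma \ref{cancel}.
\end{proof}

A second application of cancellation takes care of both morphisms and uniqueness.

\begin{proposition}\label{morphisms} Let $(A,\odot,u,e)$ and $(B,\odot',u',e')$ be differential exponential rigs. Then every linear map $f\colon A \to B$ with $f(e(x)) = e'(f(x))$ is a monoid morphism.
\end{proposition}
\begin{proof} Since $f$ preserves zeros and sums, (\ref{des}) gives $f(u) = f(e(0)) = e'(0) = u'$ and:
\[ f(e(x) \odot e(y)) = f(e(x+y)) = e'(f(x)+f(y)) = f(e(x)) \odot' f(e(y)) \]
The expressions $f(x \odot y)$ and $f(x) \odot' f(y)$ are multilinear by Lemma \ref{bilin} and (\ref{linchain}), and $e$ satisfies (\ref{dem1}) by Proposition \ref{rigtomap}. So they are equal by Lemma \ref{cancel}.
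\end{proof}

\begin{theorem}[Lemay]\label{isothm} For every Cartesian differential category $\X$, the forgetful functor
\begin{align*}
\DES[\X] \to \DEM[\X] && (A,\odot,u,e) \mapsto (A,e) && f \mapsto f
\end{align*}
is an isomorphism of categories. Its inverse sends $(A,e)$ to $(A,\odot_e,u_e,e)$ and $f$ to $f$.
\end{theorem}
\begin{proof} The functor is well defined by Proposition \ref{rigtomap} and faithful by definition. It is full by Proposition \ref{morphisms}. By Proposition \ref{maptorig}, each object $(A,e)$ is the image of $(A,\odot_e,u_e,e)$. If it is also the image of $(A,\odot,u,e)$, then Proposition \ref{morphisms} applied to the identity of $A$ gives $\odot = \odot_e$ and $u = u_e$. So the functor is fully faithful and bijective on objects, with the stated inverse.
\end{proof}

\section{Conclusion}\label{consec}

The two axioms of a differential exponential map have separate roles in this proof. Axiom (\ref{dem2}) makes $e$ carry addition to multiplication, and axiom (\ref{dem1}) extends multilinear identities from exponentials to all of $A$. Neither step uses negatives, division, or power series.

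The argument also shows that associativity can be omitted from the definition of a differential exponential rig. Lemma \ref{bilin} and Proposition \ref{rigtomap} do not use it, and the last paragraph of the proof of Proposition \ref{maptorig} then derives it from the remaining axioms.

\end{document}
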